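\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf On Counting the Automorphism Group\medskip\\
Dimensions of Reinhardt Domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\small\sl We give a direct proof, a few lines long, of the theorem of Gifford, Isaev and Krantz that the number of compact automorphism group dimensions of Reinhardt domains in $\mathbb C^n$ is asymptotic to $n^2/2$. With one further lemma we show that the number of non-compact dimensions is $n-\sqrt{2n}+O(n^{1/4})$. This contains their lower bound and confirms their conjecture.
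\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Let $D\subset\mathbb C^n$, $n\ge2$, be a Kobayashi-hyperbolic Reinhardt domain. Its holomorphic automorphisms form a real Lie group, and the structure theorem of Kruzhilin \cite{Kr} expresses the dimension of this group through a partition $(n_1,\dots,n_k)$ of $n$. Starting from this, Gifford, Isaev and Krantz \cite{GIK} sorted the dimensions below $n^2$ that occur for bounded domains with $C^1$ boundary into two classes.
\begin{itemize}
\item The {\it compact} dimensions form the set $C(n)$ of all numbers $\sum n_i^2$ with $k\ge2$.
\item The {\it non-compact} dimensions form the set $H(n)$ of all numbers $\sum n_i^2+2n_{i_0}$, with $k\ge2$ and $1\le i_0\le k$, that are at most $n^2-2$ and do not lie in $C(n)$.
\end{itemize}
We take these as definitions, and write $c(n)$ and $h(n)$ for the sizes of the two sets. The main theorem of \cite{GIK}, Theorem 1.10 there, is that $c(n)/n^2\to1/2$. Its companion, Theorem 1.12 there, is that $\liminf h(n)/n\ge1$, and the authors conjecture that $h(n)/n\to1$.

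Several proofs of the main theorem are known. The one in \cite{GIK} uses three mutually recursive sequences, several inductions and a check of small cases. The theorem also follows from earlier work of Reznick \cite{R}, who extended results of Winkler and of Erd\H os, Purdy and Hensley. He showed that the sums $\sum n_i^2$ take all values of the right parity from $n$ up to $n^2-2^{3/2}n^{3/2}+O(n^{5/4})$. Heikoop and \'O Cath\'ain \cite{HO} treat the same question for semisimple matrix algebras.

The simplest published proof that we know, and the closest to ours, is that of Savitt and Stanley \cite[Section 3]{SS}. They write $m$ greedily as a sum of triangular numbers ${k_i\choose2}$ and prove that $\sum k_i\le\sqrt{2m}+3m^{1/4}$ for $m\ge405$. This is done by an induction whose base, $405\le m\le50000$, is checked by computer.

The idea of subtracting the largest triangular number is thus not ours; see \cite{R,SS}. Our simplification is not to run the greedy algorithm to its end. After two steps the remainder is so small that parts equal to $2$ can absorb it. One explicit partition then proves the main theorem (Theorem \ref{tc}), with no induction, no computation and no appeal to another result.

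The same estimate shows that the first greedy step is eventually optimal. This gives an exact formula for $h(n)$, from which the companion theorem and the conjecture can be read off (Theorem \ref{th}). It also gives the second term in the asymptotics of $c(n)$ (Corollary \ref{cc}). We have not found these last two results in the literature.

\section{Results}

Put $T_a:=a(a-1)/2$. For a partition $\lambda=(n_1,\dots,n_k)$ of $n$ let $A(\lambda):=\sum T_{n_i}$, which is the arm count of \cite{GIK}. Then
$$
\sum n_i^2=n+2A(\lambda),
$$
so $A(\lambda)\le T_n$, with equality only for $\lambda=(n)$.

For an integer $m\ge0$, let $w(m)$ be the least $n\ge0$ that has a partition $\lambda$ with $A(\lambda)=m$. It exists, since we may take $m$ parts equal to $2$. Parts equal to $1$ do not change $A$, so $m$ is attained by a partition of $n$ exactly when $w(m)\le n$. Hence
\begin{equation}\label{C}
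C(n)=\{n+2m:\ w(m)\le n,\ m\ne T_n\}.
\end{equation}
Since $T_{a+1}-T_a=a$, every $m\ge0$ can be written uniquely as
\begin{equation}\label{div}
m=T_a+r,\qquad 0\le r<a.
\end{equation}
Here $r\le a-1\le\sqrt{2m}$, because $(a-1)^2\le2T_a$.

\begin{theorem}\label{tc}\sl
As $n\to\infty$, $c(n)=n^2/2+O(n^{3/2})$. In particular, $c(n)/n^2\to1/2$.
\end{theorem}

\noindent{\bf Proof:} Apply (\ref{div}) twice, to get $m=T_a+r$ and $r=T_b+s$ with $s<b$. The partition $(a,b,2,\dots,2)$, with $s$ twos, has $A=m$. Its size is
$$
a+b+2s\le(a-1)+3(b-1)+2\le\sqrt{2m}+3\sqrt{2r}+2.
$$
As $r\le\sqrt{2m}$, this gives
\begin{equation}\label{w}
w(m)\le\sqrt{2m}+3(8m)^{1/4}+2.
\end{equation}
So $w(m)\le n$ whenever $\sqrt{2m}\le n-3\sqrt{2n}-2$. By (\ref{C}), for large $n$,
$$
\tfrac12\bigl(n-3\sqrt{2n}-2\bigr)^2-1\le c(n)\le T_n,
$$
and both bounds are $n^2/2+O(n^{3/2})$.\qed

That is the whole proof of the main theorem. We now turn to $h(n)$, and begin by describing $H(n)$ in terms of $w$. The description is a form of an identity in \cite{GIK}.

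\begin{proposition}\label{pH}\sl
For $n\ge2$,
$$
H(n)=\{n+2m:\ w(m)=n+1,\ m\ne T_{n+1}\}.
$$
\end{proposition}

\noindent{\bf Proof:} Raising the part $n_{i_0}$ by $1$ turns a partition of $n$ into a partition $\mu$ of $n+1$, and $\sum n_i^2+2n_{i_0}=n+2A(\mu)$. So each element of $H(n)$ is $n+2m$ with $w(m)\le n+1$. Since it is less than $n^2$, we have $m<T_n$. Since it is not in $C(n)$, (\ref{C}) gives $w(m)=n+1$.

Conversely, let $w(m)=n+1$ and $m\ne T_{n+1}$, and take a partition $\mu$ of $n+1$ with $A(\mu)=m$. It has at least two parts, and by minimality none equals $1$. Thus $n\ge3$, and any part $x$ satisfies $2\le x\le n-1$. Lowering $x$ by $1$ shows that $n+2m$ has the form required for $H(n)$, and by (\ref{C}) it is not in $C(n)$. Finally,
$$
m\le T_x+T_{n+1-x}=T_{n+1}-x(n+1-x)\le T_{n+1}-2(n-1),
$$
so $n+2m\le n^2-2n+4\le n^2-2$.\qed

The next lemma says that the first greedy step is eventually optimal. Sorting partitions by their largest part is also the idea behind the lower bound for $h(n)$ in \cite{GIK}, and the exchange step below is the standard convexity argument.

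\begin{lemma}\label{opt}\sl
Let $0\le r<a$ and $j:=w(r)$. If
\begin{equation}\label{hyp}
j<a\qquad\hbox{and}\qquad T_j<r+a-1,
\end{equation}
then $w(T_a+r)=a+w(r)$. For large $a$, condition (\ref{hyp}) holds for every $r<a$.
\end{lemma}

\noindent{\bf Proof:} By (\ref{w}), $j\le\sqrt{2r}+O(a^{1/4})$, and so $T_j\le r+O(a^{3/4})$, uniformly in $r<a$. This proves the last assertion.

Assume (\ref{hyp}). Adjoining a part $a$ shows that $w(T_a+r)\le a+j$. If this inequality is strict, then some partition $\lambda$ of $a-1+j$ has $A(\lambda)=T_a+r$. No part of $\lambda$ exceeds $a$, because $T_{a+1}>T_a+r$. No part equals $a$, because deleting it would give $w(r)<j$. So all parts are at most $a-1$.

If two parts satisfy $a-1>x\ge y>0$, replacing them by $x+1$ and $y-1$ increases $A$ by $x-y+1$. (Zero parts are discarded.) Repeat this until at most one part is less than $a-1$. Since $j\le a-1$, we arrive at $(a-1,j)$. Therefore $T_a+r\le T_{a-1}+T_j$, that is, $r+a-1\le T_j$. This contradicts (\ref{hyp}).\qed

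\begin{theorem}\label{th}\sl
For all sufficiently large $n$,
\begin{equation}\label{exact}
h(n)=\#\{r\ge1:\ r+w(r)\le n\}.
\end{equation}
Consequently $h(n)=n-\sqrt{2n}+O(n^{1/4})$, and in particular $h(n)/n\to1$.
\end{theorem}

\noindent{\bf Proof:} Write $m=T_a+r$ as in (\ref{div}). By Lemma \ref{opt}, $w(m)=a+w(r)$ for all but finitely many $m$. So for large $n$ the equations $w(m)=n+1$ and $a+w(r)=n+1$ have the same solutions. In the second equation $r$ determines $a$, and the constraint $r<a$ reads $r+w(r)\le n$. The value $r=0$ corresponds to $m=T_{n+1}$. Now Proposition \ref{pH} gives (\ref{exact}).

By (\ref{w}), $w(r)\le\sqrt{2n}+O(n^{1/4})$ for $r\le n$. Hence (\ref{exact}) counts every positive $r$ up to $n-\sqrt{2n}-O(n^{1/4})$. On the other hand, $r\le T_{w(r)}$ gives $w(r)\ge\sqrt{2r}$. So every $r$ that is counted satisfies $(\sqrt{2r}+1)^2\le2n+1$, which means $r\le n+1-\sqrt{2n+1}$.\qed

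By (\ref{C}) and Proposition \ref{pH}, $c(n+1)-c(n)=h(n)+1$. Summing over $n$ gives the following.

\begin{corollary}\label{cc}\sl
As $n\to\infty$,
$$
c(n)=\frac{n^2}{2}-\frac{2\sqrt2}{3}\,n^{3/2}+O(n^{5/4}).
$$
\end{corollary}

\noindent{\bf Remark.} Lemma \ref{opt} fails without a condition such as (\ref{hyp}). For $12=T_5+2$ we have $5+w(2)=9$, whereas the partition $(4,4)$ shows that $w(12)\le8$.

\section{Numerical Computations for $h(n)$}

Nothing in Section 1 depends on this section. The table compares Theorem \ref{th} with values of $h(n)$ computed in \cite{GIK}.

\begin{center}
\begin{tabular}{|r|r|r|c|}
\hline
$n$ & $h(n)$ & $n-\sqrt{2n}$ & $(n-\sqrt{2n}-h(n))/n^{1/4}$\\ \hline
100 & 81 & 85.9 & 1.5\\ \hline
400 & 365 & 371.7 & 1.5\\ \hline
1000 & 949 & 955.3 & 1.1\\ \hline
2000 & 1925 & 1936.8 & 1.8\\ \hline
3000 & 2908 & 2922.5 & 2.0\\ \hline
4065 & 3962 & 3974.8 & 1.6\\ \hline
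\end{tabular}
\end{center}

The preprint version of \cite{GIK} also lists $h(4000)=3466$, which is far from this pattern. Lemma \ref{opt} shows that the entry is an error.

Indeed, let $1\le r<T_{88}=3828$, and write $r=T_b+s$ with $s<b\le87$. One greedy step followed by twos gives $w(s)\le34$ for $s\le86$. Thus $j:=w(r)\le b+34\le121$, and $a:=4001-j\ge3880$ exceeds both $r$ and $j$. Moreover,
$$
T_j\le T_b+34b+T_{34}\le r+3519<r+a-1.
$$
So $w(T_a+r)=4001$. These numbers $T_a+r$ are distinct and differ from $T_{4001}$, by the uniqueness in (\ref{div}). Hence $h(4000)\ge3827$.

\section{Concluding Remarks}

Both asymptotic theorems of \cite{GIK} come from the single relation
$$
w(T_a+r)\le a+w(r),\qquad 0\le r<a.
$$
Using it twice, and then the trivial bound $w(s)\le2s$, counts the compact dimensions. The fact that it is an equality for large $a$ counts the non-compact ones. Theorem \ref{th} and Corollary \ref{cc} also identify the leading behavior of the error terms $h(n)-n$ and $c(n)-n^2/2$, which was asked for at the end of \cite{GIK}.

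Stopping after two greedy steps costs only a constant factor in the second term of (\ref{w}). The run of consecutive values found in Theorem \ref{tc} is therefore shorter than those in \cite{R,SS}, but this loss does not affect Theorem \ref{th} or Corollary \ref{cc}. We have not determined the least $n$ from which (\ref{exact}) holds.

\begin{thebibliography}{GIK}

\bibitem[GIK]{GIK} J. A. Gifford, A. V. Isaev and S. G. Krantz, On the dimensions of the automorphism groups of hyperbolic Reinhardt domains, {\it Illinois J. Math.} 44 (2000), 602--618. Theorem numbers and numerical data are quoted from the arXiv preprint of August 1998.

\bibitem[HO]{HO} P. Heikoop and P. \'O Cath\'ain, Dimensions of semi-simple matrix algebras, arXiv:1905.03878.

\bibitem[Kr]{Kr} N. G. Kruzhilin, Holomorphic automorphisms of hyperbolic Reinhardt domains, {\it Math. USSR-Izv.} 32 (1989), 15--38.

\bibitem[R]{R} B. Reznick, The sum of the squares of the parts of a partition, and some related questions, {\it J. Number Theory} 33 (1989), 199--208.

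\bibitem[SS]{SS} D. Savitt and R. P. Stanley, A note on the symmetric powers of the standard representation of $S_n$, {\it Electron. J. Combin.} 7 (2000), R6; arXiv:math/0002106.

\end{thebibliography}

\end{document}
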